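\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{S}}
\newcommand{\ED}{\mathcal{ED}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\csp}{\#\mathrm{CSP}}
\newcommand{\shp}{\#\mathrm{P}}
\newcommand{\sat}{\#\mathrm{SAT}}
\newcommand{\Eval}{\mathrm{Eval}}
\newcommand{\flt}{\mathrm{flt}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\col}[1]{\mathsf{#1}}

\begin{document}

\begin{center}
{\Large\bf Approximate Counting for Complex-Weighted Boolean CSPs:\smallskip\\
A Dichotomy with Two Unary Constraints, and None in General}
\end{center}
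\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract:}
Yamakami proved a dichotomy for the approximation of complex-weighted Boolean counting CSPs in which every unary constraint is free, and asked whether one holds without that assumption. We show that two unary constraints suffice. If a finite language contains $[1,\lambda]$ and $[1,\mu]$ with $0<|\lambda|<1<|\mu|$, then it is of product type, or it is nonnegative up to scalars, or its partition function is $\shp$-hard to approximate. We then answer the general question in the negative. Every search problem with unique polynomial-time verifiable solutions, such as integer factoring, is polynomial-time equivalent to approximating $\csp(\FF)$ for some finite Boolean language $\FF$. For another finite language the problem is BQP-complete. Consequently there are infinitely many approximation complexities unless $\mathrm{UP}\subseteq\mathrm{BPP}$. It is also undecidable whether a language has an FPTAS, unless $\mathrm{P}=\mathrm{P}^{\shp}$. These results persist when finitely many unary constraints favoring the same Boolean value are free.

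\smallskip
\noindent{\bf Keywords:} constraint satisfaction problem, approximate counting, complex weight, dichotomy theorem, intermediate problem, undecidability
\end{quote}

\section{Background, Open Questions, and Results}

A finite set $\FF$ of complex-valued functions of Boolean variables defines a counting problem $\csp(\FF)$. An instance applies functions from $\FF$ to tuples of variables, and the task is to sum the product of their values over all assignments. Ladner's theorem \cite{Lad75} produces intermediate problems in NP, but exact counting CSPs have none. For algebraic weights, Cai, Lu, and Xia \cite{CLX14} proved the following.
\begin{quote}
If $\FF$ consists of affine constraints only, or of product-type constraints only, then $\csp(\FF)$ is solvable in polynomial time. For all other $\FF$ it is $\shp$-hard.
\end{quote}
Cai and Chen \cite{CC17} extended the dichotomy to every finite domain, and Liu and Meng \cite{LM26} recently showed that their criterion is decidable.

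For approximate counting, Dyer, Goldberg, and Jerrum \cite{DGJ10} divided the unweighted Boolean problems into three classes. Yamakami \cite{Yam10} treated complex weights. Writing $\ED$ for the product-type constraints and $\sat_{\mathbb C}$ for a complex-weighted version of $\sat$, his main theorem reads as follows.
\begin{quote}
Let all complex unary constraints be available. If $\FF\subseteq\ED$, the problem is solvable in polynomial time. If not, $\sat_{\mathbb C}$ reduces to it by an approximation-preserving reduction.
\end{quote}
He asked whether all the hard cases are equivalent to $\sat_{\mathbb C}$, and whether a similar theorem holds for all weighted Boolean \#CSPs.

Later work has moved in three directions. Backens and Goldberg \cite{BG20} classified Boolean Holant problems with free unary constraints. They obtain $\shp$-hardness of approximation after adding a finite set of unary constraints that depends on the language. For nonnegative weights, Backens, Bulatov, Goldberg, McQuillan, and \v{Z}ivn\'y \cite{BBGMZ} reduced the free unary constraints of \cite{BDGJM} to one increasing and one decreasing function. Without free unary constraints, the known results on signed or complex weights concern particular families, such as the Ising model \cite{GG17} and real two-spin systems \cite{FGL}.

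Throughout this paper, weights are algebraic numbers. Our first theorem carries the weak hypothesis of \cite{BBGMZ} over to complex weights.

\begin{theorem}\label{thm:two}
Let $\FF$ be a finite set of constraints containing $[1,\lambda]$ and $[1,\mu]$, where $0<|\lambda|<1<|\mu|$.
\begin{enumerate}
\item If $\FF\subseteq\ED$, then $\csp(\FF)$ is solvable exactly in polynomial time.
\item If every constraint in $\FF$ is a scalar multiple of a nonnegative one, then $\csp(\FF)$ is AP-reducible to $\sat$.
\item If neither condition holds, then $\csp(\FF)$ is $\shp$-hard to approximate.
\end{enumerate}
\end{theorem}

In particular, Yamakami's dichotomy holds with only the two unary constraints $[1,-2]$ and $[1,1/2]$, and with $\shp$-hardness on the hard side. A $\shp$ oracle evaluates each of these problems exactly. So the hard cases are all equivalent, which answers his first question for any fixed finite set of algebraic weights.

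One would like to drop the hypothesis altogether. Our main theorem shows that neither of the two unary constraints can be dropped. Call a unary constraint $u$ \emph{decreasing} if $|u(1)|<|u(0)|$, and \emph{increasing} if $|u(1)|>|u(0)|$. An \emph{unambiguous search problem} is an NP search problem with at most one solution for each input.

\begin{theorem}\label{thm:main}
Let $\UU$ be a finite, possibly empty, set of unary constraints that are all decreasing or all increasing.
\begin{enumerate}
\item For every unambiguous search problem $W$ there is a finite set $\FF_W\supseteq\UU$ such that approximating $\csp(\FF_W)$ and solving $W$ are equivalent under deterministic polynomial-time Turing reductions.
\item There is a finite set $\FF\supseteq\UU$ such that approximating $\csp(\FF)$ is BQP-complete. That is, it has a quantum FPRAS, and every problem in BQP reduces to it.
\item From a Turing machine $M$ one can compute a finite set $\FF_M\supseteq\UU$ with the following property. If $M$ does not halt on the empty input, then $\csp(\FF_M)$ has an FPTAS. If $M$ halts, then $\csp(\FF_M)$ is $\shp$-hard to approximate.
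\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Consider the problems $\csp(\FF)$ with $\FF\supseteq\UU$ finite.
\begin{enumerate}
\item One of them is equivalent to integer factoring.
\item Unless $\mathrm{UP}\subseteq\mathrm{BPP}$, infinitely many of them are pairwise inequivalent under AP-reductions.
\item Unless $\mathrm{BQP}\subseteq\mathrm{BPP}^{\mathrm{NP}}$ or $\mathrm{P}^{\shp}\subseteq\mathrm{BQP}$, one of them is neither AP-reducible to $\sat$ nor $\shp$-hard to approximate.
\item Unless $\mathrm{P}=\mathrm{P}^{\shp}$, it is undecidable whether one of them has an FPTAS, and undecidable whether it is $\shp$-hard to approximate.
\end{enumerate}
\end{corollary}

BQP-completeness was known for \emph{additive} approximations of partition functions, on specially presented instances or at a scale that depends on the instance \cite{AAEL,AL10}. Theorem~\ref{thm:main} concerns relative error and allows every instance over a fixed language. Undecidability has recently been announced for the tractability of planar counting problems \cite{Planar26}. We know of no earlier theorem of this kind for the approximation of unrestricted \#CSPs.

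\medskip
\noindent{\bf Outline of the Proofs:}
Section~\ref{sec:two} proves Theorem~\ref{thm:two}. For Theorem~\ref{thm:main}, it is easy to encode a computation in an instance. The difficulty is that variables may be identified arbitrarily, and the resulting malformed instances must be no harder than the intended ones. In Section~\ref{sec:encode} we encode tensor networks by Boolean constraints so that every wrong identification is penalized and a convergent expansion handles all instances. This works for \emph{tame} networks, whose values grow at most exponentially in the number of open ports. Section~\ref{sec:rules} obtains tame networks from local rules, and Section~\ref{sec:systems} gives rules for Turing machines and for quantum circuits. Section~\ref{sec:main} assembles the proof. The estimate behind the encoding is postponed to Section~\ref{sec:last}.

\section{Basic Definitions}

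We write $[q]=\{1,\ldots,q\}$, and $|y|$ for the Hamming weight of a Boolean vector $y$. The Iverson bracket $[P]$ of a statement $P$ is $1$ if $P$ holds and $0$ otherwise.

\subsection{Constraints and \#CSPs}

A \emph{constraint} maps $\{0,1\}^k$ to the algebraic numbers. A unary constraint $u$ is written $[u(0),u(1)]$. A binary constraint $g$ is written $(g_{00},g_{01},g_{10},g_{11})$ and is also regarded as a matrix. We use $EQ=(1,0,0,1)$, $XOR=(0,1,1,0)$, and $NAND=(1,1,1,0)$. The set $\ED$ consists of all products of unary constraints, $EQ$, and $XOR$.

An instance $\Omega$ of $\csp(\FF)$ is a list of constraints from $\FF$ applied to tuples of variables, with repetitions allowed. Its value $Z_\Omega$ is the sum, over all assignments, of the product of the constraint values. A \emph{gadget} is an instance with some designated variables. It \emph{realizes} the function of those variables obtained by summing over the others.

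\subsection{Approximation and Reductions}

To \emph{approximate} $\csp(\FF)$ is to compute, from $\Omega$ and $\varepsilon>0$, a number $\hat Z$ with $|\hat Z-Z_\Omega|\le\varepsilon|Z_\Omega|$. Up to a constant factor in $\varepsilon$, this is the notion of \cite{Yam10}. An FPTAS does this deterministically in time $\poly(|\Omega|,1/\varepsilon)$, and an FPRAS does it with probability at least $3/4$. An \emph{AP-reduction} is a randomized polynomial-time Turing reduction between such tasks, with $1/\varepsilon$ given in unary \cite{DGGJ}.

We say that $\csp(\FF)$ is \emph{$\shp$-hard to approximate} if, for every fixed $K>1$, it is $\shp$-hard to estimate $|Z_\Omega|$ within a factor $K$. We require this even when any answer is allowed for $Z_\Omega=0$.

\section{Expressive Power of Two Unary Constraints}\label{sec:two}

In this section $\FF$ is as in Theorem~\ref{thm:two}. Let $R$ be the set of nonzero numbers $r$ such that some gadget realizes a nonzero multiple of $[1,r]$. The set $R$ contains $1$, $\lambda$, and $\mu$, and is closed under multiplication.

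\begin{lemma}\label{lem:sign}
If $R\subseteq(0,\infty)$, then every $f\in\FF$ is a scalar multiple of a nonnegative constraint.
\end{lemma}

\begin{proof}
The pinning constraints $[1,0]$ and $[0,1]$ are limits of scaled powers of $[1,\lambda]$ and $[1,\mu]$. Hence, if a gadget with pinnings realizes a nowhere-zero unary $u$, then $u(1)/u(0)>0$.

Let $x\ne y$ lie in the support of $f$. Pin the coordinates where they agree. Identify the coordinates with $(x_i,y_i)=(0,1)$, and separately those with $(x_i,y_i)=(1,0)$. If $x$ and $y$ are comparable, we obtain a unary constraint with values $f(x)$ and $f(y)$, so $f(x)/f(y)>0$. Otherwise we obtain $(f(x\wedge y),f(x),f(y),f(x\vee y))$. If its first or last entry is nonzero, we apply the comparable case twice. If both vanish, summing over the second variable gives $[f(x),f(y)]$.
\end{proof}

\begin{lemma}\label{lem:binary}
If $\FF\not\subseteq\ED$, then some gadget realizes an invertible binary constraint with no zero entry.
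\end{lemma}

\begin{proof}
Take a realizable $f\notin\ED$ of least arity. No two arguments of $f$ are equal throughout its support, or unequal throughout its support. Otherwise summing out one of them would contradict minimality.

Put $P(z)=\sum_xf(x)\prod_iz_i^{x_i}$. For $i\ne j$ write $P=g_{00}+g_{10}z_i+g_{01}z_j+g_{11}z_iz_j$, with coefficients that are polynomials in the other variables. Then $\det g=P\,\partial_i\partial_jP-\partial_iP\,\partial_jP$. If this vanished for all pairs, $\log P$ would locally be a sum of univariate functions, and $f$ would be a product of unary constraints. So $\det g\not\equiv0$ for some pair. This $g$ is neither diagonal nor antidiagonal, so at most one entry vanishes identically.

The powers of $\lambda$ form an infinite set. We may therefore substitute such powers for the other variables while keeping the determinant and three entries nonzero. The resulting matrix $g$ is realizable. For all but finitely many $\ell$, the matrix $g\,\mathrm{diag}(1,\lambda^\ell)\,g^T$ is as required.
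\end{proof}

Call $h$ \emph{approximable} if, given $L$, one can construct in time $\poly(L)$ a gadget and a scalar such that the scaled gadget is within $2^{-L}$ of $h$ in every entry. A function realized from approximable functions is approximable. Exponentially precise gadgets for particular models appear in \cite{BGGS,FGL}. The next lemma supplies them in our setting.

\begin{lemma}\label{lem:dense}
Suppose $\FF\not\subseteq\ED$ and $R\not\subseteq(0,\infty)$. Let $\KK=\mathbb R$ if $R\subseteq\mathbb R$, and $\KK=\mathbb C$ otherwise. Then $[1,\zeta]$ is approximable for every nonzero algebraic $\zeta\in\KK$.
\end{lemma}

\begin{proof}
By multiplying with powers of $\lambda$, we find $\nu\in R$ with $|\nu|<1$ that is negative if $\KK=\mathbb R$ and nonreal if $\KK=\mathbb C$. Take $g$ from Lemma~\ref{lem:binary} and put $\rho=g_{10}/g_{00}$. For all large $j$, a gadget of size $O(j)$ realizes the ratio
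\[
\rho_j=\frac{g_{10}+g_{11}\nu^j}{g_{00}+g_{01}\nu^j}=\rho\,e^{\epsilon_j},\qquad \epsilon_j=\sigma\nu^j(1+o(1)),
\]
where $\sigma=g_{11}/g_{10}-g_{01}/g_{00}\ne0$ and $\rho,\epsilon_j\in\KK$.

There is a constant $w$ such that, for every nonzero $z\in\KK$, any $w$ consecutive large indices include one for which the angle between $\epsilon_j$ and $z$ is at most $2\pi/5$. For $\KK=\mathbb R$ this holds because signs alternate. For $\KK=\mathbb C$ it holds because $\nu/|\nu|$ has order at least $3$, possibly infinite. Start this window where $|\epsilon_j|$ falls below $|z|/4$. For $z$ in a fixed bounded set, we obtain an index $j=O(1+|\log|z||)$ with $|z-\epsilon_j|\le(1-\delta)|z|$, where $\delta>0$ is a constant.

Given $L$, choose a product $r$ of $O(L)$ factors from $\lambda,\mu,\nu$ such that $\zeta/(r\rho^L)=e^z$ with $z\in\KK$ and $|z|=O(1)$. Subtract $L$ numbers $\epsilon_{j_1},\ldots,\epsilon_{j_L}$ from $z$, choosing each by the rule above. If the remainder drops below $2^{-L}$, use from then on an index $j=O(L)$ with $|\epsilon_j|\le2^{-L}/L$. Then $r\prod_i\rho_{j_i}=\zeta(1+2^{-\Omega(L)})$. The gadget has size $O(L^2)$, and $O(L)$ bits of precision suffice for all choices.
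\end{proof}

The next lemma is the familiar search argument of \cite{GJ14,GG17}. We will use it again in Section~\ref{sec:main}.

\begin{lemma}\label{lem:search}
Let $\mathcal G$ be a finite set of constraints. Suppose that, from a formula with $s$ satisfying assignments and an integer $s_0\ge0$, one can compute in polynomial time an instance $\Omega$ over $\mathcal G$ and a scalar $\gamma$ with $|\gamma Z_\Omega-1-2(s-s_0)|\le1/100$. Then $\csp(\mathcal G)$ is $\shp$-hard to approximate.
\end{lemma}

\begin{proof}
Start with $s_0=0$ and maintain $s_0\le s$, so that $Z_\Omega\ne0$. Applying a factor-$K$ estimate to a constant number of disjoint copies of $\Omega$ gives a number $E$ within a factor $1.1$ of $1+2(s-s_0)$. If $E<2$, then $s=s_0$. Otherwise $(s-s_0)/3\le\lceil E/4\rceil\le s-s_0$, and we add $\lceil E/4\rceil$ to $s_0$. This finds $s$ in polynomially many rounds.
\end{proof}

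\begin{proof}[Proof of Theorem~\ref{thm:two}]
Part (1) is in \cite{CLX14,Yam10}. For (2), remove the scalars, round the weights with relative error $O(\varepsilon/|\Omega|)$, and clear denominators. What remains is a $\shp$ function, and every such function is AP-reducible to $\sat$ \cite{DGGJ}.

For (3), Lemma~\ref{lem:sign} shows that Lemma~\ref{lem:dense} applies. Ratios of entries of the matrix $g$ in Lemma~\ref{lem:binary} are limits of products of elements of $R$ and their inverses, so they lie in $\KK$. Scaling rows and columns shows that $h=(1,1,1,d)$ is approximable for some $d\in\KK\setminus\{0,1\}$. If $d=-1$, replace $h$ by $h\,\mathrm{diag}(1,2)\,h=(3,-1,-1,3)$, which scales to $d=9$. Now
\[
h\,\mathrm{diag}(1,-d^{-2})\,h=(1-d^{-2},\,1-d^{-1},\,1-d^{-1},\,0)
\]
scales to $NAND$. The disjunction of $x_1,\ldots,x_k$ equals $\sum_z(-1)^z\prod_iNAND(x_i,z)$, and $XOR$ is the product of $NAND$ and binary disjunction. So $[1,-1]$ and all clauses of width at most three are approximable.

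With these constraints we can write a polynomial-size instance of value $1+2(s-s_0)$. Encode a circuit that accepts or rejects its input and outputs a sign, and apply $[1,-1]$ to the sign bit. Replace each constraint by a gadget with polynomially many bits of precision, and apply Lemma~\ref{lem:search}.
\end{proof}

\section{Tame Networks and Their Boolean Encoding}\label{sec:encode}

A \emph{tensor system} $\HH$ over $[q]$ is a finite set of node types. A type $\tau$ has $d\ge1$ \emph{ports}, each an in-port or an out-port, and an algebraic-valued function $h_\tau$ on $[q]^d$. A \emph{network} $\NN$ is a nonempty finite set of typed nodes together with a partial matching of out-ports to in-ports. Its matching edges are \emph{wires}. The other ports are \emph{open}, and their number is $o(\NN)$. The network is \emph{closed} if $o(\NN)=0$. Given values $\beta$ for the open ports, $T_\NN(\beta)$ is the sum, over all values of the wires, of the product of the node functions.

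We call $\HH$ \emph{$(Q,\kappa)$-tame} if $q\le Q$ and
\[
|T_\NN(\beta)|\le Q^{\,o(\NN)-\kappa}\qquad\text{for all connected $\NN$ and all $\beta$.}
\]
The problem $\Eval(\HH)$ is to estimate $T_\NN(\beta)$ within $2^{-m}$, given any network $\NN$, values $\beta$, and an integer $m\ge o(\NN)$.

\begin{proposition}\label{prop:encode}
For every rational $\lambda_0\in[0,1)$ there is an integer $\kappa\ge1$ with the following property. From a tensor system $\HH$ over $[q]$ and an integer $Q\ge\max(q,2)$, one can compute a finite set $\FF(\HH,Q)$ of Boolean constraints such that:
\begin{enumerate}
\item From a connected closed network $\NN$ one can compute in polynomial time an instance of value $1+T_\NN$.
\item Let $\HH$ be $(Q,\kappa)$-tame, and let $\UU$ be a finite set of nonzero unary constraints with $|u(1)|\le\lambda_0|u(0)|$. Then $\csp(\FF(\HH,Q)\cup\UU)$ has an FPTAS with oracle $\Eval(\HH)$. All queries have $m=O(\log(|\Omega|/\varepsilon))$.
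\end{enumerate}
\end{proposition}

\subsection{The Constraints}

Choose rationals $0<a\le b$ with $a^2+b^2=1$ and $a+\lambda_0b<1$. Put $\omega=e^{2\pi i/3}$. The vectors
\[
e_0=[a,\,b\omega],\qquad e_1=[b,\,-a\omega]
\]
form an orthonormal basis. Define
\begin{equation}\label{eq:c}
c=\max\bigl\{b,\ |a+b\omega|,\ a+\lambda_0b,\ |a^2+b^2\omega^2|^{1/2},\ (a^2+\lambda_0b^2)^{1/2},\ (a^3+b^3)^{1/3}\bigr\}<1 .
\end{equation}
Choose the reciprocal $p$ of an integer so that $c_1=c+2\sqrt{2p}<1$. Put $c_2=\max\{c_1,\sqrt{1-p}\}$, and choose a rational $\theta\in(0,1)$ with $\theta^4>c_2$. All these constants depend only on $\lambda_0$. For a large integer $A$, also depending only on $\lambda_0$, set
\[
t=AQ^{600},\qquad N=t^7/p .
\]

Let $D_{n,K}=\binom nK^{-1/2}\sum_{|y|=K}e_{y_1}\otimes\cdots\otimes e_{y_n}$. This is a symmetric function of $n$ Boolean variables, known as a Dicke state. For $i\in[q]$ put
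\[
\psi_i=\sum_{r=0}^{t+1}\alpha_{ir}D_{N,K_{ir}},\qquad K_{ir}=pN+t^3\bigl((t+2)i+r\bigr).
\]
Here $(\alpha_{ir})_r$ is an algebraic unit vector chosen so that
\begin{equation}\label{eq:vanish}
\psi_i(x)=0\quad\text{whenever } |x|\le t .
\end{equation}
By symmetry, (\ref{eq:vanish}) consists of $t+1$ linear conditions on $t+2$ unknowns, so such a vector exists. The numbers $K_{ir}$ are distinct, so the $\psi_i$ are orthonormal. Superpositions of well-separated Dicke states are used in the same spirit in permutation-invariant quantum codes \cite{Ouy14}.

We replace each port by $N$ Boolean arguments, called its \emph{legs}. For a type $\tau$ with $d$ ports, define
\begin{equation}\label{eq:f}
f_\tau(x^1,\ldots,x^d)=[x^1=\cdots=x^d=0^N]+\sum_{i_1,\ldots,i_d}h_\tau(i_1,\ldots,i_d)\prod_{j=1}^d\psi^{\pm}_{i_j}(x^j),
\end{equation}
where $\psi^\pm$ means $\psi$ at an out-port and $\overline\psi$ at an in-port. The first term is the \emph{idle} part of $f_\tau$, and the second is its \emph{active} part. The set $\FF(\HH,Q)$ consists of the constraints $f_\tau$.

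\subsection{Blocks}

Consider an arbitrary instance over $\FF(\HH,Q)\cup\UU$. Scale the constraints in $\UU$ so that $u(0)=1$. Discard the variables that occur in no $f_\tau$, since they contribute an explicit factor.

A variable is \emph{clean} if it carries no unary constraint and occurs on exactly two legs, one at an out-port and one at an in-port. An out-port and an in-port are \emph{matched} if they share at least $N-t$ clean variables. The pair is \emph{perfect} if they share $N$. A port is matched to at most one other port.

The matched pairs join the constraints $f_\tau$ into connected components, which we call \emph{blocks}. Expand every $f_\tau$ into its two parts. By (\ref{eq:vanish}), a term vanishes if a matched pair joins an idle part to an active part. So we may assume that each block is entirely idle or entirely active.

For a set $X$ of blocks, let $k(X)$ be the number of its ports that are not in perfect pairs. A variable is \emph{shared} if it occurs in at least two blocks. At most $Nk(X)$ shared variables occur in $X$. The following estimate is proved in Section~\ref{sec:last}.

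\begin{lemma}\label{lem:weight}
Let $A$ be large enough in terms of $\lambda_0$, and let $\HH$ be $(Q,\kappa)$-tame, where $\kappa\ge1$. Let $X$ be a set of blocks. Fix the values of some shared variables, giving the value $0$ to all those that occur both in $X$ and outside $X$. Multiply the active parts of the constraints in $X$ and the unary constraints on their variables, and sum over the variables of $X$ that are not fixed. The result $w$ satisfies
\[
|w|\le Q^{-\kappa|X|}\,\theta^{2k(X)} .
\]
\end{lemma}

We now use the lemma in a ratio recursion of the kind used for polymer models \cite{Dob96}, truncated as in correlation-decay algorithms \cite{Wei06}.

\begin{proof}[Proof of Proposition~\ref{prop:encode}]
For (1), give each wire $N$ variables of its own. There is a single block. Its idle term is $1$, and its active term is $T_\NN$ by orthonormality.

For (2), put $\delta=(1-\theta)/N$, so that $(1-\delta)^N\ge\theta$. Since $N=A^7Q^{4200}/p$ and $Q\ge2$, some $\kappa$ depending only on $\lambda_0$ satisfies $Q^{-\kappa}\le\delta/16$.

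For a set $U$ of blocks, let $Z(U)$ be the value of the instance when all blocks outside $U$ are idle. Thus $Z(\emptyset)=1$. Given $B\in U$, build a decision tree as follows. Start with $X=\{B\}$. While some unqueried variable occurs both in $X$ and outside $X$, query the first such variable. If its value is $1$, add to $X$ every block in which it occurs.

A leaf $\ell$ determines a set $X_\ell$ and a partial assignment, hence a number $w_\ell$ as in Lemma~\ref{lem:weight}. Write $k_\ell=k(X_\ell)$. In a nonzero term with $B$ active, every block added to $X$ is active, because it contains a variable of value $1$. At a leaf, all variables shared between $X_\ell$ and other blocks are $0$. Therefore
\begin{equation}\label{eq:rec}
Z(U)=Z(U\setminus\{B\})+\sum_{\ell:\,X_\ell\subseteq U}w_\ell\,Z(U\setminus X_\ell).
\end{equation}

Let $\pi_\ell$ be the probability of reaching $\ell$ when each answer is independently $1$ with probability $\delta$. The path to $\ell$ has at most $Nk_\ell$ queries, of which at most $|X_\ell|-1$ are answered $1$. So $\pi_\ell\ge\delta^{|X_\ell|}\theta^{k_\ell}$, and Lemma~\ref{lem:weight} gives
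\begin{equation}\label{eq:leaf}
|w_\ell|\le\pi_\ell\,16^{-|X_\ell|}\,\theta^{k_\ell},\qquad \sum_\ell\pi_\ell=1 .
\end{equation}

We claim that $Z(U)\ne0$ and that $r(U,B)=Z(U\setminus\{B\})/Z(U)$ has modulus at most $2$. We use induction on $|U|$. Dividing (\ref{eq:rec}) by $Z(U\setminus\{B\})$ gives
\begin{equation}\label{eq:ratio}
\frac{Z(U)}{Z(U\setminus\{B\})}=1+\sum_{\ell:\,X_\ell\subseteq U}w_\ell\,\Pi_\ell ,
\end{equation}
where $\Pi_\ell$ is a telescoping product of $|X_\ell|-1$ ratios $r(U',B')$ with $|U'|<|U|$. By (\ref{eq:leaf}), the sum has modulus at most $1/16$. This proves the claim.

Next we compute an estimate of $r(U,B)$ that has error at most $\theta^m$ and modulus at most $2$. In (\ref{eq:ratio}), keep only the leaves with $k_\ell\le m$. Estimate the ratios in $\Pi_\ell$ recursively, with parameter $m-k_\ell$. If $|X_\ell|\ge2$ then $k_\ell\ge|X_\ell|$, so the recursion terminates. An omitted leaf contributes an error of at most $|w_\ell|2^{|X_\ell|-1}$. A retained leaf contributes at most $|w_\ell|(|X_\ell|-1)2^{|X_\ell|-2}\theta^{m-k_\ell}$. By (\ref{eq:leaf}), these errors total at most $\theta^m/16$.

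At most $2^{Nj}$ leaves have $k_\ell\le j$, since such leaves have depth at most $Nj$. So computing each retained $w_\ell$ within $2^{-O(m)}$ adds an error of at most $\theta^m/16$. Inverting the resulting estimate of (\ref{eq:ratio}) gives error below $\theta^m/2$ and modulus at most $16/13$, which leaves room for rounding.

To compute $w_\ell$, let $\NN$ be the network on $X_\ell$ whose wires are the perfect pairs. It has $k_\ell\le m$ open ports. By orthonormality, $w_\ell=\sum_\beta T_\NN(\beta)G(\beta)$, where $G(\beta)$ is an explicit sum over at most $Nm$ Boolean variables and $|G(\beta)|=2^{O(m)}$. Thus $2^{O(m)}$ oracle calls with parameter $O(m)$ suffice.

The number of recursive calls satisfies $C(m)\le1+\sum_{j=2}^mj2^{Nj}C(m-j)$, so it is $2^{O(m)}$. Finally, the value of the instance is a product of at most $|\Omega|$ numbers $1/r(U,B)$, each within $1/16$ of $1$. Taking $m=O(\log(|\Omega|/\varepsilon))$ completes the proof.
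\end{proof}

\section{Enforcing Local Rules}\label{sec:rules}

A \emph{rule system} is a tensor system with the following additional data.
\begin{itemize}
\item Every port has a \emph{color}. No type has two in-ports, or two out-ports, of the same color.
\item Some triples (type, color, type) are \emph{permitted}.
\item Every type has a finite set of \emph{loops}, which are nonempty words in the colors and their inverses.
\item Some types are \emph{marked}.
\end{itemize}
A \emph{diagram} is a network in which each wire joins ports of equal color and forms a permitted triple. We write $v\col a$ and $v\col a^{-1}$ for the nodes reached from $v$ along and against a wire of color $\col a$. A maximal directed path or cycle of color $\col a$ is an \emph{$\col a$-line}.

A loop at $v$ is \emph{violated} if it cannot be followed from $v$ or does not return to $v$. We write the loop $w(w')^{-1}$ as an equation $vw=vw'$. A node is \emph{sound} if it has no open port and no violated loop. The \emph{faults} of a diagram $\DD$ are its open ports, its violated loops, and its directed monochromatic cycles. Their number is $\flt(\DD)$.

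The system is \emph{anchored} if every diagram without faults contains a marked node. It is \emph{$C_0$-bounded} if $|T_\DD(\beta)|\le C_0^{\flt(\DD)}$ for all diagrams $\DD$, connected or not, and all $\beta$. A diagram is \emph{valid} if it is connected, has no faults, and has exactly one marked node.

\begin{proposition}\label{prop:rules}
From an anchored rule system and positive integers $C_0$ and $\kappa$, one can compute a tensor system $\HH$ over some $[q]$ and an integer $Q\ge\max(q,2)$ such that:
\begin{enumerate}
\item From a valid diagram $\DD$ one can compute in polynomial time a connected closed network of value $Q^{-\kappa}T_\DD$.
\item If the rule system is $C_0$-bounded, then $\HH$ is $(Q,\kappa)$-tame. Moreover, $\Eval(\HH)$ reduces, in time $\poly(|\NN|,m)$, to estimating $T_\DD(\beta)$ within $2^{-m-1}$ for one diagram $\DD$ with $O(m)$ faults.
\end{enumerate}
\end{proposition}

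\begin{proof}
\emph{Step 1: cycles.} We first make cycles locally detectable by building a pyramid over every line. A similar device appears in distributed computing \cite{FGKS}.

For each color $\col a$, add colors $\col a',\col l,\col r$ and auxiliary node types that use only these three colors. Every node with a port of color $\col a$ or $\col a'$ is declared \emph{left} or \emph{right}, as part of its type. Wires of these two colors must join a left node and a right node. Exactly the left nodes have an $\col l$-out-port, and exactly the right nodes have an $\col r$-out-port. Only the auxiliary nodes have in-ports of color $\col l$ or $\col r$, and each of them has an $\col l$-in-port. If $v$ has an out-port of color $\col x\in\{\col a,\col a'\}$, impose
\[
v\col x\col r=v\col l\quad\text{if $v$ is left},\qquad\qquad v\col x\col l=v\col r\col a'\quad\text{if $v$ is right}.
\]
This gives the \emph{extended} system. Deleting the auxiliary nodes and the new ports from an extended diagram leaves its \emph{base} diagram, which may be empty. We need three facts.

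(i) A diagram without faults is the base of an extended diagram without faults, of linear size. Along each $\col a$-path, declare the nodes left and right alternately, beginning with left. Give each consecutive pair, and a final unpaired node if there is one, an auxiliary parent. Join the parents by an $\col a'$-path, and repeat until one node remains.

(ii) In an extended diagram, the number of $\col a$-cycles is at most the number of unsound nodes. Indeed, if all nodes of an $\col a$-cycle or $\col a'$-cycle are sound, then their parents form an $\col a'$-cycle of half the length. That cycle determines the first one through $\col l^{-1}$. Repeating, each $\col a$-cycle leads to a cycle with an unsound node, and distinct $\col a$-cycles lead to disjoint cycles.

(iii) A closed extended diagram has a nonempty base. Otherwise, consider the auxiliary nodes for some color that has any. Each has an incoming $\col l$-wire from such a node, so by counting all of them are left. But then their $\col a'$-wires would join two left nodes.

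\smallskip
\emph{Step 2: the tensor system.} Let $r$ be the total length of the loops of the extended system. Put $s=4\kappa(r+1)$ and $Q=D^{r+1}$, where $D$ is a large integer. The types of $\HH$ are the extended types, with each port repeated in $s$ \emph{layers}. The value of a port has three components.

The first component is a label consisting of a layer, a color, and the types of the two ends of the wire. Each node checks its own part of the label, and checks that the triple is permitted. Hence $T_\NN(\beta)=0$ unless every layer of $\NN$ is an extended diagram and no wire joins different layers. When this holds, the labels on the wires are forced.

The second component occurs only on the original ports of layer $1$. It carries the values of the given rule system, and each original node applies its original function to them. A marked node also contributes the factor $Q^{-\kappa}$.

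The third component tests the loops, in each layer separately. For each loop and each position $j$ in it, the wires whose color occurs at that position have a track with values in $\{0\}\cup[D]$. A node that owns the loop sums over a \emph{token} in $[D]$, with weight $1/D$, and sends the token on track $1$. Other nodes send $0$ on track $1$. Every node copies the value arriving on track $j$ to track $j+1$. A missing port supplies $0$ or discards the value, as appropriate. An owner requires the value arriving on the last track to equal its token.

There are at most a constant times $s(D+1)^r$ port values, which is at most $Q$ for large $D$.

\smallskip
\emph{Step 3: the value of a network.} Suppose the labels are consistent. The tokens and $\beta$ determine all tracks. Therefore
\[
T_\NN(\beta)=Q^{-\kappa n_*}\,P\;T_\DD(\beta').
\]
Here $n_*$ is the number of marked nodes, $\DD$ is the base of layer $1$, and $\beta'$ is induced by $\beta$; an empty base has value $1$. The factor $P$ is the probability that independent uniform tokens satisfy certain equations, each equating a token with a token or a constant. So $P$ is computable in polynomial time.

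If there are no open ports and no violated loops, then $P=1$. Using the extension from (i) in every layer proves (1).

Let $o=o(\NN)$, and let $f$ be the number of violated loops in all layers. The token of a violated loop is equated with a constant or with a different token. Hence $P\le D^{-f/2}$. By (ii), $\flt(\DD)\le(\chi+1)(o+f)$, where $\chi$ is the number of original colors. Put $C=C_0^{\chi+1}$ and take $D\ge(2C)^4$. If the system is $C_0$-bounded, then
\begin{equation}\label{eq:tame}
|T_\NN(\beta)|\le Q^{-\kappa n_*}\,C^{o}\,D^{-f/4}\,2^{-f}.
\end{equation}

If $n_*\ge1$, this is at most $Q^{o-\kappa}$. Suppose $n_*=0$. By (ii), (iii), and anchoring, every layer has an open port or a violated loop. So $o+f\ge s$, and (\ref{eq:tame}) is at most $(CD^{1/4})^oD^{-s/4}\le Q^{o-\kappa}$. Thus $\HH$ is tame.

Finally, if $f>m(1+\log_2C)$, then $0$ is a correct answer to $\Eval(\HH)$ by (\ref{eq:tame}). Otherwise $\flt(\DD)=O(m)$, and it suffices to estimate $T_\DD(\beta')$.
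\end{proof}

\section{Rule Systems for Machines and Circuits}\label{sec:systems}

\subsection{Nondeterministic Machines}

Let $M$ be a polynomial-time nondeterministic machine whose accepting computations have signs $\pm1$. Let $\mathrm{gap}_M(x)$ be the sum of the signs on input $x$.

We use the standard Cook--Levin tableau. Each cell of a rectangle, of height and width at least two, has a \emph{description}. This says which sides of the rectangle the cell touches and, for a bottom cell, gives an input letter or a blank. The cells are filled with symbols from a finite alphabet $\Gamma$, subject to compatibility relations between adjacent cells. A cell has a weight in $\{0,\pm1\}$ that depends on its description and its symbol.

The fillings of nonzero weight correspond bijectively to the accepting computations that fit in the rectangle, on the input spelled by the bottom row. The weight of a filling is the sign of the computation. A malformed bottom row admits no such filling.

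\begin{lemma}\label{lem:machine}
From $M$ one can compute an anchored rule system such that:
\begin{enumerate}
\item From $x$ one can compute in polynomial time a valid diagram of value $\mathrm{gap}_M(x)$.
\item Suppose $M$ has at most one accepting computation on every input. Then the system is $|\Gamma|^2$-bounded. Moreover, $T_\DD(\beta)$ is computable in time $2^{O(\flt(\DD))}\poly(|\DD|)$ with an oracle that returns the accepting computation of $M$ or reports that there is none.
\end{enumerate}
\end{lemma}

The idea is to use many copies of the tableau, and to make each copy responsible for one cell. A fault can then release only boundedly many symbols.

\begin{proof}
The colors are $\col e$ (east), $\col n$ (north), and $\col c$ (copy). A type contains a description, which determines its $\col e$- and $\col n$-ports. It also contains a pair $(\sigma_{\col e},\sigma_{\col n})\in\{-,0,+\}^2$. A node with pair $(0,0)$ is a \emph{source}. A node has a $\col c$-in-port exactly when it is not a source, and a $\col c$-out-port is optional. The rules are as follows.
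\begin{itemize}
\item The ends of an $\col e$-wire have the same $\col n$-ports and the same $\sigma_{\col n}$. Their values of $\sigma_{\col e}$ are $(-,-)$, $(-,0)$, $(0,+)$, or $(+,+)$. The symmetric rule holds for $\col n$-wires.
\item A node $v$ with out-ports of colors $\col e$ and $\col n$ has the loop $v\col e\col n=v\col n\col e$.
\item A $\col c$-wire joins two southwest corners, or two nodes neither of which is a southwest corner.
\end{itemize}
The marked nodes are the sources that are southwest corners.

Each node sums over a symbol $\gamma\in\Gamma$ and sends it on all its out-ports. It checks that its $\col c$-in-port, if present, carries $\gamma$, and that its other in-ports carry symbols compatible with $\gamma$. A source contributes the weight of its cell. Any other node contributes the absolute value of that weight.

For a source $v$, let $\mathcal R(v)$ be the union of the $\col e$-lines that meet the $\col n$-line of $v$. A line has at most one node whose corresponding $\sigma$ is $0$, and a line with such a node is not a cycle. So $v$ can be recovered from any node of $\mathcal R(v)$: move horizontally to $\sigma_{\col e}=0$, then vertically to $\sigma_{\col n}=0$. Hence the sets $\mathcal R(v)$ are pairwise disjoint.

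If all nodes of $\mathcal R(v)$ are sound, then $\mathcal R(v)$ is a rectangle with correct descriptions. To see this, start at the column of $v$ and move along a row in either direction. The loops show that $\col n$ maps the row to the next one and preserves horizontal offsets. Adjacent rows end at the same offsets, because $\col n$-wires preserve the set of $\col e$-ports.

In a diagram without faults, follow the $\col c$-line of any node back to a source $v$. Then follow the $\col c$-line of the southwest corner of $\mathcal R(v)$ back to a source. That source is marked, so the system is anchored.

For (1), take a rectangle large enough for all computations on $x$, and make one copy for each of its cells. In the copy for a cell, make that cell the source, and let $(\sigma_{\col e},\sigma_{\col n})$ record the position relative to it. Join all copies of the cell by a $\col c$-path that starts at this source. The diagram is valid. All copies receive the same filling, and the weight of each cell is counted once with its sign. So the value is $\mathrm{gap}_M(x)$.

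For (2), note that a nonzero term is determined by one symbol for each $\col c$-line. At most $\flt(\DD)$ such lines are cycles or begin at an open port. By disjointness, at most $\flt(\DD)$ sources $v$ have an unsound node in $\mathcal R(v)$. For every other source, the rectangle $\mathcal R(v)$ has at most one filling of nonzero weight, and the oracle finds it. So at most $|\Gamma|^{2\flt(\DD)}$ terms are nonzero. Each has modulus at most $1$, and we can list them within the stated time.
\end{proof}

\subsection{Quantum Circuits}

We consider circuits of Hadamard and Toffoli gates, which are universal for BQP \cite{Shi03,Aha03}. The preparation of a qubit in a basis state and its projection onto a basis state also count as gates.

\begin{lemma}\label{lem:quantum}
There is an anchored, $64$-bounded rule system such that:
\begin{enumerate}
\item From a circuit $V$ and basis states $x,y$ one can compute in polynomial time a valid diagram of value $\langle y|V|x\rangle$.
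\item A bounded-error quantum algorithm estimates $T_\DD(\beta)$ within $2^{-m}$ in time $2^{O(m+\flt(\DD))}\poly(|\DD|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are \emph{gate nodes} and \emph{tail nodes}. The colors are $\col s$, $\col z$, and nine \emph{qubit colors} $(i,j)\in[3]^2$. The color $(i,j)$ joins the $i$th output of a gate to the $j$th input of another. A gate node applies its gate to its qubit ports, and may have $\col s$-ports. Tail nodes may have ports of qubit colors but have no $\col s$-ports. All ports other than the qubit ports of gates carry a fixed dummy value.

Exactly the tail nodes have a $\col z$-in-port, and any node may have a $\col z$-out-port. The rules are as follows.
\begin{itemize}
\item A wire of a qubit color joins two gate nodes or two tail nodes.
\item A node with an in-port of a qubit color has a $\col z$-out-port.
\item A node $v$ with a $\col z$-out-port and an out-port of qubit color $\col a$ has the loop $v\col z\col a=v\col a\col z$.
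\end{itemize}
The marked nodes are the gates with no $\col s$-in-port. In a diagram without faults, following $\col z$ backward and then $\col s$ backward leads to a marked node. So the system is anchored.

For (1), list the gates $g_1,g_2,\ldots$ in topological order and join them by an $\col s$-path. Attach to $g_i$ a $\col z$-path of $i$ tail nodes. For each qubit wire from $g_i$ to $g_{i'}$, join $g_i\col z^j$ to $g_{i'}\col z^j$ by the same color, for $1\le j\le i$. This diagram is valid and has the required value.

In an arbitrary diagram, the $\col z$-line of a gate $g$ is a path starting at $g$. Let $H(g)$ be its length. Call $g$ \emph{good} if all nodes on this path are sound. The paths are disjoint, so at most $\flt(\DD)$ gates are not good.

Suppose a wire of qubit color $\col a$ leads from a good gate $g$ to a good gate $g'$. The loops give $g\col z^j\col a=g'\col z^j$ for all $j\le H(g)$. Thus $g'\col z^{H(g)}$ has an $\col a$-in-port, and therefore a $\col z$-out-port. That port is not open, so $H(g')>H(g)$. Hence the qubit wires among good gates form an acyclic graph.

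Sum over the values of the at most $6\flt(\DD)$ qubit wires at the other gates. Each term is a product of gate entries and one amplitude of a unitary circuit, so it has modulus at most $1$. This proves $64$-boundedness. Estimating each amplitude by the Hadamard test proves (2).
\end{proof}

\section{Non-Dichotomy Theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By exchanging $0$ and $1$, we may assume that the constraints in $\UU$ are decreasing. Choose a rational $\lambda_0<1$ that bounds their ratios, and take $\kappa$ from Proposition~\ref{prop:encode}. Given one of the rule systems of Section~\ref{sec:systems}, apply Proposition~\ref{prop:rules} with $C_0=|\Gamma|^2$ or $C_0=64$. Put $\FF=\FF(\HH,Q)\cup\UU$. This construction is effective and has two properties.
\begin{itemize}
\item[(a)] A valid diagram $\DD$ yields, in polynomial time, an instance of value $1+Q^{-\kappa}T_\DD$.
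\item[(b)] If the rule system is $C_0$-bounded, then approximating $\csp(\FF)$ reduces in polynomial time to estimating diagrams with $O(\log(|\Omega|/\varepsilon))$ faults, within error $1/\poly(|\Omega|,1/\varepsilon)$.
\end{itemize}

(1) Pad the solutions of $W$ to a fixed polynomial length. Let $M$, on input $(x,\pi)$, guess a solution for $x$ with prefix $\pi$ and verify it. Give all accepting computations the sign $+1$. There is at most one accepting computation, and an oracle for $W$ determines it. By (b) and Lemma~\ref{lem:machine}(2), $\csp(\FF)$ has an FPTAS with oracle $W$.

Conversely, (a) gives an instance of value $1+Q^{-\kappa}$ if $M$ accepts $(x,\pi)$, and of value $1$ if not. An approximation with a small constant $\varepsilon$ tells these apart. So we can solve $W$ one bit at a time.

(2) Use Lemma~\ref{lem:quantum}. By (b), $\csp(\FF)$ has a quantum FPRAS, after we reduce the error probability of each estimate by repetition. Conversely, the acceptance probability of a circuit is an amplitude of the circuit that runs it, copies the output bit, and runs it backward. By (a), approximating $\csp(\FF)$ with a small constant $\varepsilon$ estimates this probability within $1/10$.

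(3) Given $M$, define a nondeterministic machine $M'$. Its input consists of a formula with $s$ satisfying assignments, binary integers $s_0,L\ge0$, and arbitrary padding. It first simulates $M$ on the empty input for as many steps as its own input is long, and rejects if $M$ has not halted. Otherwise it generates $Ls$ accepting computations of sign $+1$ and $Ls_0$ of sign $-1$. Let $\FF_M$ be the language obtained from $M'$.

If $M$ never halts, then $M'$ has no accepting computations. The oracle in Lemma~\ref{lem:machine}(2) is then trivial, and (b) gives an FPTAS. If $M$ halts, take $L=2Q^\kappa$ and a sufficient constant amount of padding. By (a), we obtain an instance of value $1+2(s-s_0)$, and Lemma~\ref{lem:search} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The sorted prime factorization of an integer is unique and can be verified in polynomial time \cite{AKS}. This gives (1). Part (3) follows from Theorem~\ref{thm:main}(2), since $\sat$ can be approximated in randomized polynomial time with an NP oracle \cite{Sto85}. Part (4) follows from Theorem~\ref{thm:main}(3).

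For (2) we use Ladner's delayed diagonalization \cite{Lad75}. If $\mathrm{UP}\not\subseteq\mathrm{BPP}$, some unambiguous search problem $W$ has no randomized polynomial-time algorithm. We define a nondecreasing function $g$ with $g(0)=0$. Let $W'$ agree with $W$ on inputs of length $n$ when $g(n)$ is even, and have no solutions on the other inputs.

Requirement $2i$ says that the $i$th clocked randomized machine fails to solve $W'$ with bounded error. Requirement $2i+1$ says that the $i$th clocked randomized oracle machine fails to solve $W$ with oracle $W'$. To find $g(n+1)$, spend $n$ steps on a brute-force search for an input witnessing requirement $g(n)$, using only the values of $g$ up to $n$. Increase $g$ by one if the search succeeds, and leave it unchanged otherwise.

Then $g(n)$ is computable in time $\poly(n)$, so $W'$ is an unambiguous search problem that reduces to $W$. If $g$ were eventually constant, $W$ would have a randomized polynomial-time algorithm, whichever parity the constant has. So all requirements are met. Thus $W'$ has no such algorithm and is strictly easier than $W$. Iterate this construction and apply Theorem~\ref{thm:main}(1).
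\end{proof}

Our languages have enormous arity, and the encoding uses nonreal weights. The theorem therefore leaves room for classifications of small arities, or of real or nonnegative weights. We have also not treated some boundary sets of free unary constraints. Examples are the pair $[1,0],[0,1]$ and a single constraint $[1,\lambda]$ with $|\lambda|=1$ and $\lambda\ne1$.

\section{Proof of Lemma~\ref{lem:weight}}\label{sec:last}

In this section, all implied constants depend only on $\lambda_0$. We work with the constraints in $X$, and regard fixing a variable as a unary constraint on it. From now on a variable is \emph{clean} if it was clean before and has not been fixed. All other variables, and their legs, are \emph{dirty}. The clean variables common to a matched pair are not shared, so they remain clean.

Expand the active parts by (\ref{eq:f}), so that each port holds some $\psi_i$ or $\overline{\psi_i}$. Write out-legs in the basis $e_0,e_1$, and in-legs in the basis $\overline{e_0},\overline{e_1}$. In these coordinates, a clean variable simply equates the indices of its two legs.

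\medskip
\noindent{\bf Dirty variables.}
Let a dirty variable have $d$ legs, with indices $y\in\{0,1\}^d$. Its total unary weight $u$ is $[1,1]$, or $[1,\Lambda]$ with $|\Lambda|\le\lambda_0$, or $[0,\Lambda]$ with $|\Lambda|\le1$. It contributes $\sum_xu(x)\prod_je^\pm_{y_j}(x)$. We claim that
\begin{equation}\label{eq:dirty}
\Bigl|\sum_xu(x)\prod_je^\pm_{y_j}(x)\Bigr|\le c^{\,d-|y|}\,2^{|y|}.
\end{equation}
For $y\ne0$, the left side is at most $2b^{d-|y|}$. For $y=0$ and $d\ge3$, it is at most $a^d+b^d\le(a^3+b^3)^{d/3}$. For $y=0$ and $d\le2$, the possible cases are covered by the other entries of (\ref{eq:c}). Here we use that a dirty variable with $d=2$ and $u=[1,1]$ has both legs in the same direction.

\medskip
\noindent{\bf A norm.}
Let $Y$ be a tensor with dirty legs $J$, and let $V$ be a set of its clean legs. Define
\[
\|Y\|_V=\sum_{y\in\{0,1\}^J}c^{\,|J|-|y|}\,2^{|y|}\,\|Y(y,\cdot)\|_{\rm op},
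\]
where $Y(y,\cdot)$ is the matrix with rows indexed by $V$ and columns indexed by the other clean legs.

Consider a linearly ordered family of tensors in which no clean variable joins a tensor to itself. Let $V(Y)$ be the set of clean legs of $Y$ that lead to earlier tensors. Once the dirty indices are fixed, the contraction is a composition of operators, as in \cite{AL10}. With (\ref{eq:dirty}), this gives
\begin{equation}\label{eq:bubble}
|\text{value of the contraction}|\le\prod_Y\|Y\|_{V(Y)}.
\end{equation}
Our tensors will be the unmatched ports and the matched pairs, each pair being contracted along all its common clean variables.

\medskip
\noindent{\bf Matched pairs.}
Let a pair hold $\psi_i$ and $\overline{\psi_{i'}}$, and let $j\le t$ legs remain on each side. If $j=0$, the result is $[i=i']$. Suppose $j\ge1$. Distinct numbers $K_{ir}$ differ by more than $t$, so the resulting tensor is
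\[
[i=i']\;[\,|y|=|y'|\,]\;\sum_r|\alpha_{ir}|^2\binom{N-j}{K_{ir}-|y|}\Big/\binom N{K_{ir}},\qquad y,y'\in\{0,1\}^j .
\]
Put $\mu_p(y)=p^{|y|}(1-p)^{j-|y|}$. Since $K_{ir}=pN+O(t^5)$, each quotient of binomial coefficients equals $\mu_p(y)(1+O(t^6/N))$. Hence the tensor is $[i=i'](Y_j+E_i)$, where
\[
Y_j(y,y')=[\,|y|=|y'|\,]\,\mu_p(y),\qquad |E_i|\le\xi Y_j\ \text{entrywise},\qquad \xi=O(1/t).
\]
Note that $Y_j$ does not depend on $i$.

We bound operator norms by Frobenius norms. If some leg is dirty, then $Y_j(y,y')\le\sqrt{\mu_p(y)\mu_p(y')}$ gives $\|Y_j\|_V\le(c+2\sqrt p)^{|J|}\le c_1$. If no leg is dirty, the squared Frobenius norm is the probability that two independent $\mathrm{Bin}(j,p)$ variables agree, which is at most $1-p$. So for every $V$,
\begin{equation}\label{eq:pair}
\|Y_j\|_V\le c_2,\qquad\|E_i\|_V\le\xi .
\end{equation}

\medskip
\noindent{\bf Unmatched ports.}
Fix indices $y$ on the dirty legs $J$ of a port holding $\psi_i$; the case of $\overline{\psi_i}$ is the same. What remains is
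\[
\sum_r\alpha_{ir}\sqrt{p_r}\,D_{N-|J|,\,K_{ir}-|y|},
\]
where $p_r$ is the probability that a uniform string of weight $K_{ir}$ has the pattern $y$ on $J$. We have $p_r\le(K_{ir}/N)^{|y|}\le(2p)^{|y|}$. The Frobenius norm is thus at most $(2p)^{|y|/2}$, and so
\begin{equation}\label{eq:port1}
\|\psi_i\|_V\le c_1^{|J|}\le1 .
\end{equation}

Now suppose that $|J|<t/2$, and that the smaller of $V$ and its complement among the clean legs has size $\sigma\ge t/12$. Put $n=N-|J|$. Across this cut, the squared singular values of $D_{n,K}$ are the hypergeometric probabilities $\binom\sigma h\binom{n-\sigma}{K-h}/\binom nK$. For $K/n\in[p/2,3p]$ and $\sigma\le n/2$, these are $O(\sigma^{-1/2})$ by Stirling's formula. So each summand has operator norm $O(\sigma^{-1/4})$ before its coefficient is applied.

If $\sigma<t^3$, different values of $r$ occupy disjoint ranges of Hamming weights on the larger side. The squared operator norm of the sum is then at most $\sum_r|\alpha_{ir}|^2p_r\cdot O(\sigma^{-1/2})$. If $\sigma\ge t^3$, we use the triangle inequality and $\sum_r|\alpha_{ir}|\le\sqrt{t+2}$. In both cases the operator norm is $(2p)^{|y|/2}\,O(t^{-1/4})$. Hence
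\begin{equation}\label{eq:port2}
\|\psi_i\|_V=O(t^{-1/4}).
\end{equation}
If instead $|J|\ge t/2$, then (\ref{eq:port2}) holds for every $V$, by (\ref{eq:port1}).

\medskip
\noindent{\bf Choosing the order.}
Give the tensors independent uniform times in $[0,1]$, and order them by time. Consider an unmatched port with $|J|<t/2$. It has more than $N-t/2$ clean legs. No other tensor receives more than $N-t$ of them, since the port is unmatched and a contracted pair has at most $2t$ legs. So its neighbors can be split into two groups, each receiving at least $t/2$ clean legs.

With probability $1/3$, the time of the port lies in $[1/3,2/3]$. Condition on such a time. The expected fraction of the first group's legs that lead to earlier tensors is at least $1/3$. So this fraction is at least $1/6$ with probability at least $1/5$. Independently, the same holds for the legs of the second group that lead to later tensors. Thus (\ref{eq:port2}) applies to the port with probability at least $1/75$.

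Let $u$ be the number of unmatched ports in $X$. By averaging, some order makes (\ref{eq:port2}) apply to at least $u/75$ of them. This order does not depend on the indices $i$. With (\ref{eq:port1}), the product of the norms of the unmatched ports is at most $\eta^u$, where $\eta=O(t^{-1/300})$.

\medskip
\noindent{\bf Summation.}
Let $X$ have $n_1$ matched pairs that are not perfect, so that $k(X)=u+2n_1$. Expand $Y_j+E_i$ at each of these pairs, and let $I$ be the set of pairs at which $E_i$ is chosen. Let $\NN_I$ be the network on $X$ whose wires are the matched pairs outside $I$.

Fix the index $i$ at every unmatched port and at every pair in $I$. There are at most $Q^{u+|I|}$ ways to do this, and each determines boundary values $\beta$ for $\NN_I$. Since $Y_j$ does not depend on $i$, summing over the remaining indices gives $T_{\NN_I}(\beta)$ times a contraction of the kind bounded in (\ref{eq:bubble}).

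The network $\NN_I$ has at least $|X|$ components and exactly $u+2|I|$ open ports. By tameness, $|T_{\NN_I}(\beta)|\le Q^{u+2|I|-\kappa|X|}$. Using (\ref{eq:bubble}) and (\ref{eq:pair}), we obtain
\[
|w|\le\sum_IQ^{u+|I|}\,Q^{u+2|I|-\kappa|X|}\,\eta^u\,\xi^{|I|}\,c_2^{\,n_1-|I|}
=Q^{-\kappa|X|}\,(Q^2\eta)^u\,(c_2+Q^3\xi)^{n_1}.
\]
Since $t=AQ^{600}$, we have $Q^2\eta=O(A^{-1/300})$ and $Q^3\xi=O(1/A)$. For large $A$ it follows that $Q^2\eta\le\theta^2$ and $c_2+Q^3\xi\le\theta^4$. Therefore $|w|\le Q^{-\kappa|X|}\theta^{2k(X)}$.\hfill$\Box$

\begin{thebibliography}{99}\small
\bibitem{AKS} M. Agrawal, N. Kayal, and N. Saxena. PRIMES is in P. \emph{Ann. of Math.} 160 (2004).
\bibitem{Aha03} D. Aharonov. A simple proof that Toffoli and Hadamard are quantum universal. arXiv:quant-ph/0301040.
\bibitem{AAEL} D. Aharonov, I. Arad, E. Eban, and Z. Landau. Polynomial quantum algorithms for additive approximations of the Potts model and other points of the Tutte plane. arXiv:quant-ph/0702008.
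\bibitem{AL10} I. Arad and Z. Landau. Quantum computation and the evaluation of tensor networks. \emph{SIAM J. Comput.} 39 (2010).
\bibitem{BBGMZ} M. Backens, A. Bulatov, L. A. Goldberg, C. McQuillan, and S. \v{Z}ivn\'y. Boolean approximate counting CSPs with weak conservativity, and implications for ferromagnetic two-spin. arXiv:1804.04993.
\bibitem{BG20} M. Backens and L. A. Goldberg. Holant clones and the approximability of conservative holant problems. arXiv:1811.00817.
\bibitem{BGGS} I. Bez\'akov\'a, A. Galanis, L. A. Goldberg, and D. \v{S}tefankovi\v{c}. Inapproximability of the independent set polynomial in the complex plane. \emph{SIAM J. Comput.} 49 (2020).
\bibitem{BDGJM} A. Bulatov, M. Dyer, L. A. Goldberg, M. Jerrum, and C. McQuillan. The expressibility of functions on the Boolean domain, with applications to counting CSPs. \emph{J. ACM} 60 (2013).
\bibitem{CC17} J.-Y. Cai and X. Chen. Complexity of counting CSP with complex weights. \emph{J. ACM} 64 (2017).
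\bibitem{CLX14} J.-Y. Cai, P. Lu, and M. Xia. The complexity of complex weighted Boolean \#CSP. \emph{J. Comput. System Sci.} 80 (2014).
\bibitem{Dob96} R. L. Dobrushin. Estimates of semi-invariants for the Ising model at low temperatures. \emph{Amer. Math. Soc. Transl. Ser. 2} 177 (1996).
\bibitem{DGGJ} M. Dyer, L. A. Goldberg, C. Greenhill, and M. Jerrum. The relative complexity of approximate counting problems. \emph{Algorithmica} 38 (2004).
\bibitem{DGJ10} M. Dyer, L. A. Goldberg, and M. Jerrum. An approximation trichotomy for Boolean \#CSP. \emph{J. Comput. System Sci.} 76 (2010).
\bibitem{FGL} Y. Fei, L. A. Goldberg, and P. Lu. Two-state spin systems with negative interactions. arXiv:2309.04735.
\bibitem{FGKS} P. Fraigniaud, M. G\"o\"os, A. Korman, and J. Suomela. What can be decided locally without identifiers? arXiv:1302.2570.
\bibitem{GG17} L. A. Goldberg and H. Guo. The complexity of approximating complex-valued Ising and Tutte partition functions. arXiv:1409.5627.
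\bibitem{GJ14} L. A. Goldberg and M. Jerrum. The complexity of computing the sign of the Tutte polynomial. \emph{SIAM J. Comput.} 43 (2014).
\bibitem{Lad75} R. E. Ladner. On the structure of polynomial time reducibility. \emph{J. ACM} 22 (1975).
\bibitem{LM26} C. Liu and B. Meng. From block orthogonality to decidability in complex-weighted counting CSP. arXiv:2608.14845.
\bibitem{Ouy14} Y. Ouyang. Permutation-invariant quantum codes. \emph{Phys. Rev. A} 90 (2014).
\bibitem{Shi03} Y. Shi. Both Toffoli and controlled-NOT need little help to do universal quantum computing. \emph{Quantum Inf. Comput.} 3 (2003).
\bibitem{Sto85} L. Stockmeyer. On approximation algorithms for \#P. \emph{SIAM J. Comput.} 14 (1985).
\bibitem{Planar26} Tractability of planar counting problems is undecidable on small domains. Preprint, arXiv:2612.20631.
\bibitem{Wei06} D. Weitz. Counting independent sets up to the tree threshold. \emph{Proc. STOC} (2006).
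\bibitem{Yam10} T. Yamakami. Approximate counting for complex-weighted Boolean constraint satisfaction problems. arXiv:1007.0391.
\end{thebibliography}

\end{document}
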